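\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\widehat G}
\newcommand{\GD}{\mathrm{GD}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Uniqueness of the q-deformed Gelfand-Dickey structure]
{Uniqueness of the q-deformed Gelfand-Dickey structure among all quadratic
Poisson brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the q-deformed Gelfand-Dickey bracket is the only Poisson bracket
of degree at most two for which the traces of fractional powers generate the
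q-KdV hierarchy, both for q-difference operators and for symbols of any generic
complex degree. No r-matrix form is assumed, and the statement fails in degree
three. For q-difference operators of order $n\ge2$ we classify the polynomial
brackets of every degree which have this property.
\end{abstract}

\maketitle

\section{Introduction}

The second Gelfand-Dickey bracket on scalar differential operators \cite{A} has a
q-deformation, which Frenkel and Reshetikhin \cite{FR} found in the center of a
quantum affine algebra. It was later obtained by a reduction of Drinfeld-Sokolov
type \cite{FRS,SS}. Let $D$ be the dilation $f(z)\mapsto f(qz)$. The deformed
bracket lives on the space $\M_n$ of operators $D^n+u_1D^{n-1}+\dots+u_n$, where it
is a Hamiltonian structure for Frenkel's q-KdV hierarchy \cite{F}. Pirozerski and
Semenov-Tian-Shansky \cite{PS} extended it to the space $\G_\alpha$ of symbols
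\begin{equation}\label{L}
L=D^\alpha+u_1D^{\alpha-1}+u_2D^{\alpha-2}+\cdots
\end{equation}
of generic complex degree $\alpha$. In both cases the Hamiltonians
$H_m=\frac\alpha m\Tr L^{m/\alpha}$ generate the Lax equations
\begin{equation}\label{lax}
\frac{dL}{dt}=X_m(L)=\bigl[L^{m/\alpha}_{(+)},L\bigr],\qquad m\ge1 .
\end{equation}

The main theorems of \cite{PS} (Theorems 2.7 and 3.7) say that this property
determines the bracket within a special class. The brackets of that class are
given by an r-matrix which is prescribed on all nonzero powers of $D$, so that the
only unknowns are four operators acting on the terms of order zero. The sequel
\cite{PS2} has a uniqueness theorem for another r-matrix class, arising from
reduction. Later work treats the bracket and its lattice version by means of
multiplicative Poisson vertex algebras \cite{DKVW}, Poisson-Lie groups \cite{IM}
and algebraic Hamiltonian reduction \cite{CS}. We know of no uniqueness theorem
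for it outside such r-matrix classes.

In this paper the restriction on the class is removed. We allow any
skew-symmetric bracket whose values on the Fourier coefficients of the $u_i$ are
polynomials of bounded degree. It need not be local, homogeneous, invariant under
dilations of $z$, or of r-matrix type. We call it a \emph{Lax bracket} if the
$H_m$ generate the equations \eqref{lax}.

On $\M_n$, $n\ge2$, we find all Lax brackets. The hierarchy extends to a family
of commuting vector fields $T_0,T_1,T_2,\dots$, where $T_0=z\,d/dz$ and $T_m=X_m$
for $n\nmid m$. The other $T_m$ are counterparts of the logarithmic flows of
Buryak and Rossi \cite{BR} and Takasaki \cite{T}. The Lax brackets of degree at
most $d$ are exactly
\begin{equation}\label{all}
\{\varphi,\psi\}=\{\varphi,\psi\}_{\GD}+\sum_{a,b\ge0}f_{ab}\,T_a\varphi\;T_b\psi,
\qquad f_{ab}=-f_{ba},
\end{equation}
where $\{\,,\}_{\GD}$ is the q-deformed Gelfand-Dickey bracket and $f_{ab}$ is a
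polynomial of degree at most $d-2-a-b$ (Theorem \ref{main1}). For $d=2$ the sum
is empty. Thus uniqueness holds even if the Jacobi identity is not required.

For a nondegenerate integrable system in finite dimension, an ambiguity of the
form \eqref{all} is visible in action-angle variables; compare Bogoyavlenskij's
classification of invariant Poisson structures \cite{B}. Here we have to show that
the sum is finite and that its coefficients are polynomials of controlled degree.
We do this by proving that the $T_m$ freely generate the module of polynomial
vector fields which annihilate all $H_m$. This is an analogue of Dixmier's theorem
on vector fields on a semisimple Lie algebra \cite{D}. In the proof the operator
$D^n+z$ plays the part of Kostant's principal nilpotent element \cite{K}. Local
flows which are assumed to have Lax form were recently classified, for finite-band
difference operators, by Carpentier \cite{C}; we assume neither locality nor Lax
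form.

The second half of the paper deals with $\G_\alpha$. There the Lax equations alone
do not determine the bracket: the quadratic Lax brackets are parametrized by the
skew-symmetric tensors of the Lie algebra of q-integral symbols extended by
$\ln D$. We show that exactly one of them satisfies the Jacobi identity
(Theorem \ref{main2}). In the last section we decide which of the brackets
\eqref{all} are Poisson. We also exhibit cubic Poisson Lax brackets on $\M_n$ and
on $\G_\alpha$, so the bound on the degree in both uniqueness statements is the
best possible. We do not classify the brackets of degree greater than two on
$\G_\alpha$.

\section{Polynomial brackets for the q-KdV hierarchy}

\subsection{Notation}

Fix $q$ with $0<|q|<1$ and a value of $\ln q$. Put
$\hat h^\alpha f(z)=f(q^\alpha z)$ and $\vartheta=z\,d/dz$. Symbols have
coefficients in $\C((z^{-1}))$ and are multiplied by the rule
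$D^\alpha f=(\hat h^\alpha f)D^\alpha$. For $A=\sum_{i\le N}a_iD^i$ we write
$A_+,A_0,A_-$ for the parts with $i>0$, $i=0$, $i<0$, and $A_{(+)}=A_++A_0$. The
trace $\Tr A$ is the coefficient of $z^0D^0$, and $\langle A,B\rangle=\Tr AB$.

A number $\alpha\in\C$ is \emph{generic} if $Q=q^\alpha$ is not a root of unity.
We always assume this; positive integers are generic. Let
$\G_{\alpha,n}\subset\G_\alpha$ be given by $u_i=0$ for $i>n$, so that
$\M_n=\G_{n,n}$. Our coordinates are the coefficients in
\[
u_i=\sum_ku_{i,k}z^k,\qquad c_i=u_{i,0}.
\]
We give $u_{i,k}$ \emph{degree} $1$, \emph{weight} $i$ and \emph{momentum} $k$. A
point is \emph{finite} if only finitely many of its coordinates are nonzero.

A \emph{polynomial} is a possibly infinite linear combination of monomials of
bounded degree. It is determined by its values at finite points. Polynomials form
an integral domain $\A$; a polynomial of negative degree is zero. We call a
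polynomial \emph{homogeneous} if it has a definite weight and a definite momentum.
On a finite-dimensional coordinate subspace, all but finitely many partial
derivatives of a homogeneous polynomial vanish.

A \emph{vector field} $Y$ of degree at most $d$ assigns a polynomial $Y(\xi)$ of
degree at most $d$ to each coordinate $\xi$. It has \emph{bidegree} $(w,s)$ if
$Y(u_{i,k})$ has weight $i+w$ and momentum $k+s$. A \emph{bracket} of degree at
most $d$ assigns a polynomial $\{\xi,\eta\}=-\{\eta,\xi\}$ of degree at most $d$ to
each pair of coordinates. Both extend to homogeneous polynomials by the Leibniz
rule. The Jacobi identity is not part of the definition.

Every bracket which is bilinear in the left and right gradients of its arguments,
with an arbitrary r-matrix, gives a bracket of degree at most $2$ in this sense.
Finite points are dense, so nothing is lost by restricting a continuous bracket
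to them.

\subsection{Lax equations and logarithmic flows}

For $L\in\G_\alpha$ there are unique symbols $W=1+\sum_{i\ge1}w_iD^{-i}$ and
$\Lambda=D^\alpha+\sum_{i\ge1}\Lambda_iD^{\alpha-i}$, where $w_i$ has no constant
term and $\Lambda_i\in\C$, such that
\begin{equation}\label{dress}
LW=W\Lambda .
\end{equation}
Indeed, \eqref{dress} expresses $(1-\hat h^\alpha)w_i+\Lambda_i-u_i$ through
coefficients with smaller indices. We have
$L^{m/\alpha}=W\Lambda^{m/\alpha}W^{-1}$. The coefficient of $z^kD^{m-i}$ in this
symbol is a polynomial of weight $i$ and momentum $k$.

Hence $H_m$ has weight $m$ and momentum $0$, and $H_1=c_1$. The gradient of $H_m$
is $L^{m/\alpha-1}$. The field $X_m$ has bidegree $(m,0)$ and degree at most $m+1$.
It vanishes at symbols with constant coefficients, and it has finitely many
nonzero components at each finite point.

\begin{definition}
A bracket is a \emph{Lax bracket} if $\{H_m,\xi\}=X_m(\xi)$ for all $m\ge1$ and
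all coordinates $\xi$. A vector field $Y$ is \emph{isospectral} if $YH_m=0$ for
all $m\ge1$.
\end{definition}

Put $\nabla\varphi=L\,d\varphi$ and $\nabla'\varphi=d\varphi\,L$. Define an operator
$\kappa$ by $\kappa(1)=0$ and $\kappa(z^k)=\frac12\frac{1+Q^k}{1-Q^k}z^k$ for
$k\ne0$. The q-deformed Gelfand-Dickey bracket is
\begin{equation}\label{GD}
\begin{split}
\{\varphi,\psi\}_{\GD}={}&\langle(\nabla\varphi)_+,\nabla\psi\rangle
-\langle(\nabla'\varphi)_+,\nabla'\psi\rangle\\
&+\bigl\langle(\tfrac12+\kappa)(\nabla\varphi)_0+(\tfrac12-\kappa)(\nabla'\varphi)_0,\,
\nabla\psi-\nabla'\psi\bigr\rangle .
\end{split}
\end{equation}
We use the following existence statement from \cite[Theorems 3.6, 3.7 and
Propositions 3.14, 4.5]{PS}.

\begin{theorem}[\cite{PS}]\label{PS}
Formula \eqref{GD} defines a Poisson bracket on $\G_\alpha$. It is a Lax bracket,
and each $\G_{\alpha,n}$ is a Poisson submanifold. The fields $X_m$ commute and
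are isospectral.
\end{theorem}

All these objects are invariant under the dilations $z\mapsto tz$. So the field
$\vartheta$, which sends $u_{i,k}$ to $ku_{i,k}$, is isospectral, commutes with the
$X_m$, and is a derivation of \eqref{GD}.

For the rest of this section, apart from Remark \ref{n1}, we work on $\M_n$ with
$n\ge2$. We identify $\G_{\alpha,n}$ with $\M_n$ by means of the coordinates. Then
$X_m=X_m(\alpha)$ becomes a field on $\M_n$ whose coefficients are holomorphic in
$\alpha$ near $n$, and $X_{nj}(n)=[L^j,L]=0$. Put
\begin{equation}\label{T}
T_0=\vartheta,\qquad T_m=X_m(n)\quad(n\nmid m),\qquad
T_{nj}=\lim_{\alpha\to n}\frac{X_{nj}(\alpha)}{\alpha-n}\quad(j\ge1).
\end{equation}
A rescaled limit of a different hierarchy is used in \cite{T2} to produce
logarithmic flows in a similar way.

\begin{proposition}\label{Tprop}
The fields $T_m$ are isospectral, commute with each other, and are derivations of
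\eqref{GD}. The field $T_m$ has bidegree $(m,0)$ and degree at most $m+1$, and it
vanishes at operators with constant coefficients.
\end{proposition}

\begin{proof}
For $\alpha\neq n$ near $n$, the fields $\vartheta$, $X_m(\alpha)$ and
$X_{nj}(\alpha)/(\alpha-n)$ have these properties on $\G_{\alpha,n}$. At a finite
point each property involves finitely many coefficients, all holomorphic in
$\alpha$. We may therefore let $\alpha\to n$.
\end{proof}

Let $\omega_m(k)$ be the value of $\partial T_m(u_{1,k})/\partial u_{1,k}$ at the
point $D^n+D^{n-1}$.

\begin{lemma}\label{freq}
The functions $\omega_0,\omega_1,\dots$ are linearly independent on every set of
integers of the form $\{k:k\le K\}$, $K<0$. Hence for each $M$ there are distinct
$k_0,\dots,k_M\le K$ with $\det\bigl(\omega_m(k_j)\bigr)_{0\le m,j\le M}\ne0$.
\end{lemma}

\begin{proof}
At $L=D^\alpha+D^{\alpha-1}$ we have $L^{m/\alpha}_{(+)}=p_m(D)$, where $p_m$ is a
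monic polynomial of degree $m$ which depends on $\alpha$. Let $k\neq0$. The
derivative of $L^{m/\alpha}_{(+)}$ in the direction $z^kD^{\alpha-1}$ has the form
$z^kb(D)$ with $b$ a polynomial. So the derivative of $X_m(\alpha)$ is
\[
z^k\Bigl(p_m(q^kD)-p_m(D)+b(D)\bigl((1-Q^k)D+1-Q^kq^{-k}\bigr)\Bigr)D^{\alpha-1}.
\]
This symbol has order at most $\alpha-1$, so the polynomial in the large
parentheses is constant. Its value is
\begin{equation}\label{omega}
p_m(q^k\lambda_k)-p_m(\lambda_k),\qquad
\lambda_k=-\frac{1-Q^kq^{-k}}{1-Q^k}.
\end{equation}
For $\alpha=n$ we have $\lambda_k=\lambda(t)$, where $t=q^k$ and
$\lambda(t)=-(1-t^{n-1})/(1-t^n)$. This gives $\omega_m(k)$ for $n\nmid m$.

Put $g(\lambda)=\lambda^n+\lambda^{n-1}$. Then
$g(q^k\lambda_k)=q^{-(\alpha-n)k}g(\lambda_k)$, and $p_{nj}=g^j$ for $\alpha=n$.
Differentiating \eqref{omega} at $\alpha=n$, we get
\[
\omega_{nj}(k)=\nu_j\,k\,g(\lambda(t))^j+r_j(t),
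\]
where $r_j$ is a rational function and $\nu_j=-j\ln q\ne0$. The same formula holds
for $j=0$ with $\nu_0=1$, $r_0=0$.

A relation $\sum\phi_m\omega_m(k)=0$ for $k\le K$ thus reads $R_0(q^k)+kR_1(q^k)=0$,
where $R_0,R_1$ are rational and $R_1=\sum_j\phi_{nj}\nu_jg(\lambda(t))^j$. As
$k\to-\infty$, a rational function of $q^k$ either stays bounded or grows
exponentially. Therefore $R_1=0$, and then $R_0=0$.

Let $\zeta$ be a primitive $n$-th root of unity. Since $n\ge2$, the function
$\lambda(t)$ has a simple pole at $\zeta$. So $g(\lambda(t))$ is not constant, and
all $\phi_{nj}$ vanish. If $m$ is the largest index with $\phi_m\neq0$, then
$\zeta^m\ne1$, and by \eqref{omega} the function $R_0$ has a pole of order $m$ at
$\zeta$. This contradicts $R_0=0$.
\end{proof}

\begin{proposition}\label{free}
If $f_0,\dots,f_M\in\A$ are not all zero, then $\sum f_mT_m$ is nonzero, and its
degree is $\max\{\deg f_m+m+1:\ f_m\neq0\}$.
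\end{proposition}

\begin{proof}
Choose $k_0,\dots,k_M<0$ as in Lemma \ref{freq}. Let $t_{mj}$ be the part of degree
$m+1$ of $T_m(u_{1,k_j})$. The latter polynomial has weight $m+1$, so $t_{mj}$ is
obtained from it by setting $u_2=\dots=u_n=0$. At $u_1=1+\sum_jv_jz^{k_j}$ we have
$t_{mj}=\omega_m(k_j)v_j+O(v^2)$, because $t_{mj}$ has momentum $k_j$. Hence
$\det(t_{mj})\ne0$.

Let $d$ be the maximum in the statement, and let $\bar f_m$ be the part of degree
$d-m-1$ of $f_m$. The part of degree $d$ of $\sum_mf_mT_m(u_{1,k_j})$ is
$\sum_m\bar f_mt_{mj}$. Since $\A$ is a domain, it is nonzero for some $j$.
\end{proof}

\subsection{Classification of Lax brackets on q-difference operators}

\begin{theorem}\label{main1}
Let $n\ge2$ and $d\ge2$. The Lax brackets of degree at most $d$ on $\M_n$ are
exactly the brackets \eqref{all} with $f_{ab}\in\A$ and $\deg f_{ab}\le d-2-a-b$.
The $f_{ab}$ are determined by the bracket. In particular, \eqref{GD} is the only
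Lax bracket of degree at most $2$.
\end{theorem}

We deduce it from the corresponding statement for vector fields.

\begin{theorem}\label{fields}
Every isospectral vector field of degree at most $d$ on $\M_n$ has a unique
expansion $\sum_{m\ge0}f_mT_m$ with $f_m\in\A$ and $\deg f_m\le d-m-1$.
\end{theorem}

The proof uses the Taylor expansion along the subspace
\[
S=\{D^n+c_1D^{n-1}+\dots+c_n+\varepsilon z\}\subset\M_n,\qquad\varepsilon=u_{n,1}.
\]
On $S$ the differentials $dH_m$ and the fields $T_m$ are given by triangular
matrices.

\begin{lemma}\label{tri}
The following holds on $S$, for $1\le i\le n$.

{\rm 1)} $\partial H_m/\partial u_{i,k}=0$ for $k>0$. For $k\ge0$, the derivative
$\partial H_m/\partial u_{i,-k}$ vanishes if $m<nk+i$, and is a nonzero constant
times $\varepsilon^k$ if $m=nk+i$.

{\rm 2)} $T_m(u_{i,k})=0$ for $k\le0$. For $k>0$, the component $T_m(u_{i,k})$
vanishes if $m<nk-i$, and is a nonzero constant times $\varepsilon^k$ if $m=nk-i$.
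\end{lemma}

\begin{proof}
A polynomial of weight $w$ and momentum $k$ vanishes on $S$ if $k<0$. Otherwise it
restricts to $\varepsilon^k$ times a polynomial in $c$ of weight $w-nk$. Also
$T_m$ vanishes for $\varepsilon=0$. This proves everything except that the
constants are nonzero.

Put $e=D^\alpha+zD^{\alpha-n}$. By homogeneity,
$e^{m/\alpha}=\sum_{t\ge0}a_t(m)z^tD^{m-nt}$ with $a_0(m)=1$, for every $m\in\Z$.
We have
\begin{equation}\label{comm}
[z^tD^{m-nt},e]=(1-Q^t)z^tD^{\alpha+m-nt}+q^{-nt}(q^m-Q^t)z^{t+1}D^{\alpha+m-n(t+1)}.
\end{equation}
So $[e^{m/\alpha},e]=0$ gives
\[
(1-Q^{t+1})\,a_{t+1}(m)=q^{-nt}(Q^t-q^m)\,a_t(m).
\]
For $\alpha=n$ it follows that $a_t(m)\ne0$ whenever $m>n(t-1)$.

If $m=nk+i$, the constant in 1) is $\Tr(e^{(m-n)/n}z^{-k}D^{n-i})$. This is a
power of $q$ times $a_k(m-n)$, which is nonzero.

Let $m=nk-i>0$ and $j=k-1=\lfloor m/n\rfloor$. Multiply \eqref{comm} by $a_t(m)$
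and sum over $t\le j$. The sum telescopes to
\[
X_m(\alpha)(e)=a_j(m)\,q^{-nj}(q^m-Q^j)\,z^kD^{\alpha-i}.
\]
At $\alpha=n$ we have $a_j(m)\ne0$. The factor $q^m-Q^j$ is nonzero there if
$n\nmid m$, and has a simple zero if $m=nj$. By \eqref{T} the constant in 2) is
nonzero. Finally, $T_0(D^n+z)=z$.
\end{proof}

Note that $(i,k)\mapsto nk+i$, $k\ge0$, is a bijection onto the positive
integers, and $(i,k)\mapsto nk-i$, $k>0$, is a bijection onto the nonnegative
integers.

\begin{proof}[Proof of Theorem \ref{fields}]
By Proposition \ref{free} it is enough to find some finite expansion. An
isospectral field $Y$ of degree at most $d$ is a formal sum of isospectral
components of bidegrees $(w,s)$ with $-n\le w\le nd$. We shall expand such a
component with $f_m$ of weight $w-m$ and momentum $s$. These expansions can be
added, since different bidegrees contribute different monomials to $f_m$. So let
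$Y$ have bidegree $(w,s)$.

Call the coordinates other than $c_1,\dots,c_n,\varepsilon$ \emph{transversal}. We
consider formal vector fields $Z=\sum_\mu\mu Z_\mu$, where $\mu$ runs over the
monomials in the transversal coordinates and $Z_\mu$ has components in
$\C[c,\varepsilon^{\pm1}]$. We say that $Z$ vanishes to order $r$ if $Z_\mu=0$ for
$\deg\mu<r$. If such a $Z$ is isospectral and $\deg\mu=r$, then $Z_\mu$ is
annihilated by all $dH_m|_S$. By part 1) of Lemma \ref{tri} and induction on $m$,
\begin{equation}\label{pos}
Z_\mu(u_{i,k})=0\qquad\text{for }k\le0,\quad\deg\mu=r .
\end{equation}

Suppose that $Y$ vanishes to order $r$, and let $\deg\mu=r$. The component
$Y_\mu(u_{i,k})$ is a polynomial in $c,\varepsilon$ of bounded weight whose
momentum is $k$ plus a constant. So $Y_\mu$ has finitely many nonzero components.
By \eqref{pos} and part 2) of Lemma \ref{tri}, it is a finite sum
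\[
Y_\mu=\sum_mf_{m,\mu}\,T_m|_S,\qquad f_{m,\mu}\in\C[c,\varepsilon^{\pm1}],
\]
where $\mu f_{m,\mu}$ has weight $w-m$ and momentum $s$. Thus
$f_{m,\mu}=\varepsilon^p\phi_{m,\mu}(c)$, where $p$ is $s$ minus the momentum of
$\mu$. The formal field
\[
Z=Y-\sum_{\deg\mu=r}\ \sum_m\mu f_{m,\mu}T_m
\]
is isospectral and vanishes to order $r+1$.

We claim that no negative powers of $\varepsilon$ occur. Fix $\mu$ with $p<0$. Let
$k$ be negative and smaller than the momentum of every variable in $\mu$. By
\eqref{pos}, applied with $r+1$, the coefficient of $\mu u_{1,k}$ in $Z(u_{1,k})$ is
zero. Let us compute it.

The contribution of $Y$ is a polynomial in $c,\varepsilon$ of momentum $p<0$, so it
is zero. A transversal variable of momentum $k'$ enters the linear part of
$T_m(u_{1,k})$ with a coefficient of momentum $k-k'$, so it can enter only if
$k'\le k$. Among the variables of $\mu u_{1,k}$ this leaves only $u_{1,k}$. Its
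coefficient $\Omega_m(k;c)$ does not depend on $\varepsilon$. Therefore
\[
\sum_m\phi_{m,\mu}(c)\,\Omega_m(k;c)=0\qquad\text{for all }k\ll0 .
\]
At $c=(1,0,\dots,0)$ we have $\Omega_m(k;c)=\omega_m(k)$. By Lemma \ref{freq} this
linear system has a square subsystem with nonzero determinant in $\C[c]$. Hence
all $\phi_{m,\mu}$ vanish, which proves the claim.

So $f_m=\sum_\mu\mu f_{m,\mu}$ is a polynomial of weight $w-m$ and momentum $s$; in
particular $f_m=0$ for $m>w$. Thus $Z=Y-\sum f_mT_m$ is a polynomial isospectral
field of bidegree $(w,s)$ which vanishes to order $r+1$. Start with $r=0$ and
repeat. The components of these fields have weight at most $w+n$, so the
remainder is zero as soon as $r>w+n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Proposition \ref{Tprop} the brackets in the statement are Lax brackets of
degree at most $d$. Conversely, let $\pi$ be the difference between a Lax bracket
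of degree at most $d$ and \eqref{GD}. For each coordinate $\eta$ the field
$\pi(\cdot,\eta)$ is isospectral. By Theorem \ref{fields},
\[
\pi(\xi,\eta)=\sum_aT_a(\xi)F_a(\eta),
\]
where $F_a$ is a vector field of degree at most $d-a-1$. We have
$\sum_aF_a(H_m)T_a=\pi(\cdot,H_m)=0$, so each $F_a$ is isospectral by Proposition
\ref{free}. Hence $F_a=\sum_bf_{ab}T_b$ with $\deg f_{ab}\le d-2-a-b$. Two
applications of Proposition \ref{free} show that the $f_{ab}$ are unique. Since
$\pi$ is skew-symmetric, so is $(f_{ab})$.
\end{proof}

\begin{remark}\label{n1}
Uniqueness in degree at most $2$ also holds in the degenerate case $n=1$, where
$L=D+u$, $u=\sum u_kz^k$, and $H_m=\frac1m\Tr u^m$. Let $\pi$ be the difference of
two Lax brackets. Separating degrees and multiplying by a power of $u_0$, we may
assume that its entries are quadratic forms. Consider an isospectral field
$Y(u_k)=\sum_{a+b=k+s}y_{ab}u_au_b$ with $y_{ab}=y_{ba}$. The coefficient of
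$\prod u_k^{m_k}/m_k!$ in $\Tr(e^uY)=0$ shows that
$\sum y_{ab}m_am_b-\sum y_{aa}m_a$ vanishes at the nonnegative integer points of the
hyperplane $\sum_{|k|\le K}km_k=s$. These points are Zariski dense, so this
polynomial equals $(\sum km_k-s)(\sum\beta_km_k+\beta)$. Comparing coefficients, we
get
\[
2y_{ab}=a\beta_b+b\beta_a,\qquad s\beta=0,\qquad(s-k)\beta_k=k\beta .
\]
So $\beta_k=-\beta$ for $k\ne s$, and $Y$ is a combination of $u_s\vartheta u$ and
$\vartheta(u^2)$. Hence $\pi(u_k,u_l)=ku_k\ell_l+\gamma_lk(u^2)_k$ with linear forms
$\ell_l$ and constants $\gamma_l$. Take $k\neq0,l$ and $a$ large. Skew-symmetry,
applied to the coefficient of $u_au_{k-a}$, gives $\gamma_l=0$. Then
$ku_k\ell_l=-lu_l\ell_k$, and the cases $k=l$ and $l=0$ give $\pi=0$.
\end{remark}

\section{Quadratic brackets on symbols of complex degree}

\subsection{Conjugation fields and the uniqueness theorem}

We now work on $\G_\alpha$. Let $\mathcal B$ consist of the symbols
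$e_{i,k}=z^kD^{-i}$, $i\ge1$, $k\in\Z$, and of $e_{0,0}=\vartheta=\ln D/\ln q$. For
$a\in\mathcal B$ the field $Y_a(L)=[a,L]$ is tangent to $\G_\alpha$, isospectral, and
of degree $1$. For an arbitrary skew-symmetric function
$\rho:\mathcal B\times\mathcal B\to\C$ put
\begin{equation}\label{pirho}
\pi_\rho(\varphi,\psi)=\sum_{a,b\in\mathcal B}\rho(a,b)\,Y_a\varphi\;Y_b\psi .
\end{equation}
For a coordinate $\xi$, only finitely many $Y_a(\xi)$ are nonzero on a given
finite-dimensional coordinate subspace. So $\pi_\rho$ is a bracket of degree at
most $2$.

The Jacobi identity for a Lax bracket, with $H_1=c_1$ as one of the three
arguments, reads
\begin{equation}\label{J}
X_1\{\xi,\eta\}=\{X_1\xi,\eta\}+\{\xi,X_1\eta\}.
\end{equation}
Here $\xi,\eta$ are coordinates, and each term is a finite sum at a finite point.

\begin{theorem}\label{main2}
Let $\alpha$ be generic.

{\rm 1)} The map $\rho\mapsto\{\,,\}_{\GD}+\pi_\rho$ is a bijection onto the set of
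Lax brackets of degree at most $2$ on $\G_\alpha$.

{\rm 2)} Such a bracket satisfies \eqref{J} only if $\rho=0$. Thus \eqref{GD} is the
only Poisson Lax bracket of degree at most $2$ on $\G_\alpha$.
\end{theorem}

\begin{remark}
We have $L^{1/\alpha}_{(+)}=D+v$, where
\begin{equation}\label{v}
(1-\hat h^\alpha)v=(1-\hat h)u_1,\qquad\Tr v=c_1/\alpha .
\end{equation}
If $Q^k=1$ with $k\ne0$, then \eqref{v} has no solution for $u_1=z^k$. So the theorem
covers every $\alpha$ for which the hierarchy \eqref{lax} is defined on
$\G_\alpha$.
\end{remark}

\begin{lemma}\label{faith}
Fix a Laurent polynomial $u_1$. If $\pi_\rho$ vanishes at all finite points with
this first coefficient, then $\rho=0$.
\end{lemma}

\begin{proof}
Take $L=D^\alpha+u_1D^{\alpha-1}+tzD^{\alpha-K}$ with $K\ge2$. For $a=e_{i,k}$, the
coefficient of $t$ in $Y_a(L)$ is
\[
[a,zD^{\alpha-K}]=\sigma_a\,z^{k+1}D^{\alpha-K-i},
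\]
where $\sigma_\vartheta=1$ and $\sigma_a=q^{-i}-(Qq^{-K})^k$ otherwise. For a given
$a$ we have $\sigma_a\ne0$ when $K$ is large. For $b=e_{j,l}$, the coefficient of
$t^2$ in $\pi_\rho(u_{K+i,k+1},u_{K+j,l+1})$ is $\sigma_a\sigma_b\rho(a,b)$.
\end{proof}

\subsection{Spectral invariants near symbols with constant coefficients}

Let $x,y$ be formal variables, and let $F$ be the field of fractions of
$\C[[x,y]]$. Put
\[
U_k(x)=\delta_{k0}+\sum_{i\ge1}u_{i,k}x^i,\qquad
L_{jk}(x)=Q^kU_{j-k}(q^{-k}x),\qquad\Delta_k=L_{00}-L_{kk}.
\]
The argument is $x$ when it is omitted. For $k\ne0$ the series $\Delta_k$ has
constant term $1-Q^k\neq0$. Note that $L_{j+s,k+s}(x)=Q^sL_{jk}(q^{-s}x)$.

We regard $L_{jk}(x)$ and $L_{jk}(y)$ as affine functions of the coordinates over
$F$. The elements $q^{-k}x$, $q^{-k}y$ of $F$ are distinct and nonzero. By the
Vandermonde determinant, any finite set of these functions has linearly
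independent linear parts, so it is part of an affine system of coordinates. All
identities below may be checked on the subspaces with coordinates $u_{i,k}$,
$|k|\le K$, $i\le M$, where $K$ is large and $M\gg K$. There the sums which occur
are finite, with a range depending only on $K$, and the independence persists.

In this section the \emph{order} of a monomial is its degree in the variables
$u_{i,k}$ with $k\ne0$. Write $W=\sum_kz^kW_k(D^{-1})$, so that $W_0=1$, and put
$\Lambda(x)=1+\sum\Lambda_ix^i$. Equation \eqref{dress} becomes
$\sum_kL_{jk}W_k=\Lambda(x)W_j$. Solving it by iteration, we obtain
\begin{equation}\label{pert}
\Lambda(x)=U_0+\sum_{k\ne0}\frac{L_{0k}L_{k0}}{\Delta_k}
+\sum_{\substack{j,k\ne0\\ j\ne k}}\frac{L_{0j}L_{jk}L_{k0}}{\Delta_j\Delta_k}
+(\text{terms of order}\ge4).
\end{equation}
The difference $H_m-\Lambda_m$ is a polynomial in $\Lambda_1,\dots,\Lambda_{m-1}$.
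So an isospectral field annihilates $\Lambda(x)$.

\begin{lemma}\label{res}
Let $Y$ be an isospectral field of degree at most $2$ with coefficients in
$\C[[y]]$. Suppose that the components $Y(u_{i,k})$, $k\ne0$, have no terms of order
less than $r$. Let $Y^r$ be the field which annihilates all $c_i$ and sends
$u_{i,k}$, $k\neq0$, to the part of order $r$ of $Y(u_{i,k})$. Then for distinct
nonzero $j,k$:

{\rm 1)} the $Y(c_i)$ have no terms of order at most $r$;

{\rm 2)} $Y^r(L_{0k}L_{k0})$ vanishes on the subspace $\Delta_k=0$;

{\rm 3)} $Y^r(L_{0j}L_{jk}L_{k0}+L_{0k}L_{kj}L_{j0})$ vanishes on the subspace
$\Delta_j=\Delta_k=0$.
\end{lemma}

\begin{proof}
Apply $Y$ to \eqref{pert}. If $Y(U_0)$ had terms of order at most $r$, nothing could
cancel the lowest of them. This proves 1). The parts of orders $r+1$ and $r+2$ of
the equation $Y\Lambda(x)=0$ are now
\begin{gather*}
Y(U_0)^{(r+1)}+\sum_k\frac{Y^r(L_{0k}L_{k0})}{\Delta_k}=0,\\
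Y(U_0)^{(r+2)}+\sum_k\frac{Y^{r+1}(L_{0k}L_{k0})}{\Delta_k}
+\sum_{j\ne k}\frac{Y^r(L_{0j}L_{jk}L_{k0})}{\Delta_j\Delta_k}=0,
\end{gather*}
where $Y^{r+1}$ is defined like $Y^r$. These are identities between rational
functions over $F$, and the $\Delta_k$ are independent coordinates. Multiplying the
first by $\Delta_k$ and setting $\Delta_k=0$, we get 2). Multiplying the second by
$\Delta_j\Delta_k$ and setting $\Delta_j=\Delta_k=0$, we get 3).
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

\begin{proof}[Proof of part 1)]
The brackets $\{\,,\}_{\GD}+\pi_\rho$ are Lax brackets, and they are distinct by
Lemma \ref{faith}. It remains to show that a bracket $\pi$ of degree at most $2$
with $\pi(H_m,\cdot)=0$ for all $m$ has the form $\pi_\rho$. For $k,l\ne0$ put
\[
\pi_{kl}=\pi\bigl(U_k(x),U_l(y)\bigr).
\]
This polynomial has coefficients in $xy\,\C[[x,y]]$. If all $\pi_{kl}$ vanish, then
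$\pi=0$. Indeed, part 1) of Lemma \ref{res}, with $r=3$, shows first that
$\pi(\cdot,u_{j,l})=0$ for $l\neq0$, and then that $\pi(\cdot,c_j)=0$.

Suppose that the $\pi_{kl}$ have no terms of order less than $r$, where
$0\le r\le2$, and let $\pi^r_{kl}$ be their parts of order $r$. It is enough to find
$\rho$ such that the $(\pi-\pi_\rho)_{kl}$ have no terms of order at most $r$.

Apply part 2) of Lemma \ref{res} to $Y=\pi(\cdot,U_l(y))$. Since $L_{k0}=U_k(x)$, it
shows that $\pi^r_{kl}$ vanishes on the subspace $U_k(x)=\Delta_k(x)=0$. By
skew-symmetry it also vanishes on $U_l(y)=\Delta_l(y)=0$. These four functions are
independent coordinates, and $\deg\pi^r_{kl}\le2$. So $\pi^r_{kl}$ is an $F$-linear
combination of the products of $U_k(x)$ or $\Delta_k(x)$ with $U_l(y)$ or
$\Delta_l(y)$. Taking account of the order and of skew-symmetry, we find that
\begin{equation}\label{forms}
\begin{aligned}
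\pi^0_{kl}&=A_{kl}(x,y)\,\Delta_k(x)\Delta_l(y)&&\text{if }r=0,\\
\pi^1_{kl}&=B_{kl}(x,y)\,U_k(x)\Delta_l(y)-B_{lk}(y,x)\,\Delta_k(x)U_l(y)&&\text{if }r=1,\\
\pi^2_{kl}&=C_{kl}(x,y)\,U_k(x)U_l(y)&&\text{if }r=2,
\end{aligned}
\end{equation}
with coefficients in $F$.

Let us record the leading terms of the conjugation fields. Put $\tau_0(k)=k$ and
$\tau_i(k)=q^{-ik}-1$ for $i\ge1$. For $k,l\ne0$ we have
\begin{equation}\label{lead}
Y_{e_{i,l}}U_k=\delta_{kl}\,x^i\Delta_k+(\text{order }1),\qquad
Y_{e_{i,0}}U_k=\tau_i(k)\,x^iU_k .
\end{equation}

Let $r=0$. Setting all $c_i=0$ in \eqref{forms} shows that
$A_{kl}\in xy\,\C[[x,y]]$. Take for $\rho(e_{i,k},e_{j,l})$, $k,l\ne0$, the
coefficient of $x^iy^j$ in $A_{kl}$, and let the other values of $\rho$ be zero. By
\eqref{lead} this $\rho$ has the required property.

Let $r=1$ or $r=2$, and fix $l\neq0$. Put $\gamma_k(x)=B_{kl}$, $\theta=\Delta_l(y)$ in
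the first case, and $\gamma_k(x)=C_{kl}$, $\theta=U_l(y)$ in the second. Put
$\gamma_{j+k,j}=\gamma_k(q^{-j}x)$. By \eqref{forms}, for $i\neq j$,
\[
Y^rL_{ij}\equiv\theta\,\gamma_{ij}L_{ij}\pmod{L_{ii}-L_{jj}} .
\]
Part 2) of Lemma \ref{res} gives $\gamma_{0k}=-\gamma_{k0}$. Rescaling $x$, we get
$\gamma_{ij}=-\gamma_{ji}$. Part 3) then says that
\[
\theta\,(\gamma_{0j}+\gamma_{jk}+\gamma_{k0})\,(L_{0j}L_{jk}L_{k0}-L_{0k}L_{kj}L_{j0})
\]
vanishes on $\Delta_j=\Delta_k=0$. By independence the middle factor is zero. With
$\gamma_0=0$, these relations amount to the cocycle identity
\begin{equation}\label{coc}
\gamma_{j+k}(x)=\gamma_j(x)+\gamma_k(q^{-j}x),\qquad j,k\in\Z .
\end{equation}

For $k\ne l$, the coefficient of the monomial $u_{1,k}$ in $\pi^1_{kl}$ is
$(1-Q^l)xB_{kl}$, and that of $u_{1,k}u_{1,l}$ in $\pi^2_{kl}$ is $xyC_{kl}$. Hence
$B_{kl}\in y\,\C[[x,y]]$ and $C_{kl}\in\C[[x,y]]$. The same holds for $k=l$, since
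$\gamma_l(x)=-\gamma_{-l}(q^{-l}x)$. So we may expand \eqref{coc} in powers of $x$.
The resulting equation for the coefficient of $x^i$ is satisfied by $\tau_i(k)$. A
solution is determined by its value at $k=1$, and $\tau_i(1)\ne0$. Hence the
coefficient of $x^i$ in $\gamma_k$ is $\tau_i(k)$ times a series in $y$ which does
not depend on $k$.

For $r=1$ this gives $B_{kl}=\sum_{i\ge0,\,j\ge1}\beta_{ijl}\,\tau_i(k)x^iy^j$, and we
put
\[
\rho(e_{i,0},e_{j,l})=-\rho(e_{j,l},e_{i,0})=\beta_{ijl}.
\]
For $r=2$ we also have $C_{kl}(x,y)=-C_{lk}(y,x)$, so the same conclusion holds in
the second pair of variables. Thus
$C_{kl}=\sum_{i,j\ge0}\beta_{ij}\,\tau_i(k)\tau_j(l)x^iy^j$ with
$\beta_{ij}=-\beta_{ji}$, and we put $\rho(e_{i,0},e_{j,0})=\beta_{ij}$. In both cases
the other values of $\rho$ are zero, and \eqref{lead} shows that $\rho$ has the
required property.
\end{proof}

\begin{proof}[Proof of part 2)]
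The bracket \eqref{GD} satisfies \eqref{J}, so $\pi_\rho$ must satisfy it too. This
means that
\begin{equation}\label{inv}
\sum_{a,b}\rho(a,b)\bigl([X_1,Y_a]\xi\;Y_b\eta+Y_a\xi\;[X_1,Y_b]\eta\bigr)=0 .
\end{equation}
We know that $[X_1,Y_\vartheta]=0$. For $a\neq\vartheta$ we have
$Y_a(D+v)=[a,L^{1/\alpha}]_{(+)}=[a,D+v]_{(+)}$, and therefore
\begin{align*}
[X_1,Y_a](L)&=[a,[D+v,L]]-\bigl[[a,D+v]_{(+)},L\bigr]-[D+v,[a,L]]\\
&=\bigl[[a,D+v]_-,L\bigr].
\end{align*}
Define $N_v$ on the span of $\mathcal B$ by $N_v\vartheta=0$ and $N_va=[a,D+v]_-$. At
a finite point its matrix has finitely many nonzero entries in each row and each
column. Regard $\rho$ as the formal tensor $\sum\rho(a,b)\,a\otimes b$. Then
\eqref{inv} says that $\pi_{\rho'}$ vanishes at $L$, where
$\rho'=(N_v\otimes1+1\otimes N_v)\rho$. But $v$ depends only on $u_1$, so $\rho'=0$
by Lemma \ref{faith}.

By \eqref{v} we may take $v=0$, and also $v=z^s$ for any $s\ne0$. Subtracting, we
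see that $\rho$ is invariant under the operator
\[
\vartheta\mapsto0,\qquad e_{i,k}\mapsto(q^{-is}-1)\,e_{i,k+s}\quad(i\ge1).
\]
This gives at once $\rho(\vartheta,\cdot)=0$. For $i,j\ge1$ and $p\in\Z$ put
$\phi(k)=\rho(e_{i,k},e_{j,p-k})$. Invariance gives
\[
\phi(k+s)=\chi(s)\phi(k),\qquad\chi(s)=-\frac{q^{-is}-1}{q^{-js}-1},\qquad s\ne0 .
\]
If $\phi\ne0$, then $\chi(2s)=\chi(s)^2$ for all $s\neq0$. This is impossible, because
$\chi(s)\to-1$ as $s\to-\infty$. Hence $\rho=0$.
\end{proof}

\section{Jacobi identity for Lax brackets of higher degree}

Consider a bracket \eqref{all} with finitely many nonzero $f_{ab}\in\A$. We work on
$\M_n$, $n\ge2$, or on $\G_\alpha$; in the second case we use only the fields
$T_0=\vartheta$ and $T_1=X_1$. At a finite point, the Hamiltonian field of a
homogeneous polynomial has finitely many nonzero components. So the double
brackets below are defined.

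\begin{lemma}\label{jac}
For homogeneous polynomials $\varphi,\psi,\chi$,
\begin{equation}\label{obs}
\{\{\varphi,\psi\},\chi\}+\mathrm{c.p.}
=\sum_{a,b}\{f_{ab},\chi\}\,T_a\varphi\;T_b\psi+\mathrm{c.p.},
\end{equation}
where $\mathrm{c.p.}$ denotes the cyclic permutations of $\varphi,\psi,\chi$.
\end{lemma}

\begin{proof}
The right-hand side collects the terms in which some $f_{ab}$ is differentiated.
Of the other terms, those without $f$ cancel by the Jacobi identity for
\eqref{GD}. Since the $T_a$ are derivations of \eqref{GD}, those linear in $f$ are
\begin{multline*}
\sum f_{ab}\bigl(\{T_a\varphi,\psi\}_{\GD}T_b\chi+\{\varphi,T_a\psi\}_{\GD}T_b\chi\\
+\{T_a\varphi,\chi\}_{\GD}T_b\psi+T_a\varphi\,\{T_b\psi,\chi\}_{\GD}\bigr)+\mathrm{c.p.}
\end{multline*}
In the cyclic sum the second summand cancels the third, and the first cancels the
fourth because $f_{ab}=-f_{ba}$. The terms quadratic in $f$ are
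\[
\sum f_{ab}f_{cd}\bigl(T_cT_a\varphi\;T_b\psi+T_a\varphi\;T_cT_b\psi\bigr)T_d\chi
+\mathrm{c.p.}
\]
They cancel because the $T_a$ commute and $f$ is skew-symmetric.
\end{proof}

Together with Theorem \ref{main1}, the next statement describes all polynomial
Poisson Lax brackets on $\M_n$.

\begin{theorem}\label{poisson}
A bracket \eqref{all} on $\M_n$ satisfies the Jacobi identity if and only if

{\rm 1)} every $f_{ab}$ is conserved by all the flows \eqref{lax}, so that by Theorem
\ref{fields} we can write $\{f_{ab},\cdot\}=\sum_cg_{abc}T_c$; and

{\rm 2)} $g_{abc}+g_{bca}+g_{cab}=0$ for all $a,b,c$.
\end{theorem}

\begin{proof}
For $\chi=H_m$ the right-hand side of \eqref{obs} is
$-\sum X_m(f_{ab})\,T_a\varphi\;T_b\psi$. By Proposition \ref{free} it vanishes for all
$m,\varphi,\psi$ if and only if 1) holds. In that case the fields $\{f_{ab},\cdot\}$
are isospectral, and for general $\chi$ the right-hand side equals
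\[
\sum(g_{abc}+g_{bca}+g_{cab})\,T_a\varphi\;T_b\psi\;T_c\chi .
\]
By Proposition \ref{free} again, it vanishes identically if and only if 2) holds.
\end{proof}

Finally, uniqueness does not extend beyond degree two.

\begin{proposition}\label{cubic}
For every $t\in\C$ the formula
\begin{equation}\label{cub}
\{\varphi,\psi\}_t=\{\varphi,\psi\}_{\GD}
+t\,(\vartheta\varphi\;X_1\psi-X_1\varphi\;\vartheta\psi)
\end{equation}
defines a Poisson Lax bracket of degree at most $3$ on $\G_\alpha$ and on $\M_n$,
$n\ge2$. These brackets are pairwise distinct. On $\M_n$ there are no other Lax
brackets of degree at most $3$.
\end{proposition}

\begin{proof}
The fields $\vartheta$ and $X_1$ are isospectral and have degrees at most $1$ and
$2$. So \eqref{cub} is a Lax bracket of degree at most $3$. It is Poisson by Lemma
\ref{jac}, since $t$ is constant. We have
\[
X_1(u_1)=(\hat h-1)u_2+u_1\,(1-\hat h^{\alpha-1})v .
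\]
So for $\varphi=u_{1,1}$ and $\psi=u_{1,2}$ the coefficient of $t$ in \eqref{cub}
contains the term $(q^2-1)u_{1,1}u_{2,2}$, and the brackets are distinct. The last
assertion is Theorem \ref{main1} with $d=3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} M. Adler, On a trace functional for formal pseudo-differential
operators and the symplectic structure of the Korteweg-de Vries type equations,
\emph{Invent. Math.} \textbf{50} (1979), 219--248.

\bibitem{B} O. I. Bogoyavlenskij, Theory of tensor invariants of integrable
Hamiltonian systems. I. Incompatible Poisson structures, \emph{Comm. Math. Phys.}
\textbf{180} (1996), 529--586.

\bibitem{BR} A. Buryak, P. Rossi, Extended $r$-spin theory in all genera and the
discrete KdV hierarchy, \emph{Adv. Math.} \textbf{386} (2021).

\bibitem{C} S. Carpentier, Arithmetic supports of Lax difference hierarchies,
arXiv:2606.24273.

\bibitem{CS} D. J. Choi, U. R. Suh, Poisson structures of deformed $W$-algebras and
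classical $W$-algebras in type $A$, arXiv:2606.21150.

\bibitem{DKVW} A. De Sole, V. G. Kac, D. Valeri, M. Wakimoto, Local and non-local
multiplicative Poisson vertex algebras and differential-difference equations,
arXiv:1809.01735.

\bibitem{D} J. Dixmier, Champs de vecteurs adjoints sur les groupes et alg\`ebres
de Lie semi-simples, \emph{J. Reine Angew. Math.} \textbf{309} (1979), 183--190.

\bibitem{F} E. Frenkel, Deformations of the KdV hierarchy and related soliton
equations, \emph{Internat. Math. Res. Notices} (1996), no. 2, 55--76.

\bibitem{FR} E. Frenkel, N. Reshetikhin, Quantum affine algebras and deformations
of the Virasoro and $W$-algebras, \emph{Comm. Math. Phys.} \textbf{178} (1996),
237--264.

\bibitem{FRS} E. Frenkel, N. Reshetikhin, M. A. Semenov-Tian-Shansky,
Drinfeld-Sokolov reduction for difference operators and deformations of
$W$-algebras. I, \emph{Comm. Math. Phys.} \textbf{192} (1998), 605--629.

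\bibitem{IM} A. Izosimov, G. Mar\'{\i} Beffa, What is a lattice W-algebra?,
arXiv:2206.14757.

\bibitem{K} B. Kostant, Lie group representations on polynomial rings,
\emph{Amer. J. Math.} \textbf{85} (1963), 327--404.

\bibitem{PS} A. L. Pirozerski, M. A. Semenov-Tian-Shansky, Generalized q-deformed
Gelfand-Dickey structures on the group of q-pseudodifference operators,
arXiv:math/9811025.

\bibitem{PS2} A. L. Pirozerski, M. A. Semenov-Tian-Shansky, Q-pseudodifference
Drinfeld-Sokolov reduction for algebra of complex size matrices,
arXiv:math/9905093.

\bibitem{SS} M. A. Semenov-Tian-Shansky, A. V. Sevostyanov, Drinfeld-Sokolov
reduction for difference operators and deformations of $W$-algebras. II,
\emph{Comm. Math. Phys.} \textbf{192} (1998), 631--647.

\bibitem{T} K. Takasaki, Extended lattice Gelfand-Dickey hierarchy,
arXiv:2203.06621.

\bibitem{T2} K. Takasaki, Generalized ILW hierarchy: solutions and limit to
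extended lattice GD hierarchy, \emph{J. Phys. A} \textbf{56} (2023).

\end{thebibliography}

\end{document}
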